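# Uniform hyperbolicity of graphs of nonseparating multicurves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rasmussen proved that the graphs of nonseparating curves are uniformly hyperbolic. We prove the same for the disjointness graphs of nonseparating multicurves with $k$ components, throughout the optimal range $k<g/2+1$. The constant is independent of the genus $g$, of the punctures, and of $k$. The theorem also holds for infinite-type surfaces of finite genus and for the fine graphs. For Hamenstädt's graph, in which an edge changes only one component, we show that the best constant grows linearly in $k$, independently of the surface. Both results follow from a general criterion for uniform hyperbolicity.

## 1. Introduction

Surfaces are connected, orientable and without boundary. A *multicurve* is a finite disjoint union of simple closed curves, which we identify with its set of components. It is *nonseparating* if its complement is connected. Two multicurves are *compatible* if any two of their components are equal or disjoint. A graph is *$\delta$-hyperbolic* if it is connected and all vertices satisfy
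$$d(x,y)+d(z,w)\le \max\{d(x,z)+d(y,w),\ d(x,w)+d(y,z)\}+2\delta .$$

Let $S$ have finite genus $g\ge2$. We study two graphs whose vertices are the isotopy classes of nonseparating multicurves with $k$ components.

- In $\mathcal N_k(S)$, two vertices are adjacent if they have compatible representatives.
- In $\mathcal H_k(S)$, they must in addition share $k-1$ components. This is Hamenstädt's graph $\mathcal{NC}(S,k)$.

The *fine* graphs $\mathcal N_k^\dagger(S)$ and $\mathcal H_k^\dagger(S)$ are defined in the same way, with actual multicurves as vertices. For $k=1$, both $\mathcal N_1(S)$ and $\mathcal H_1(S)$ are the graph of nonseparating curves.

### Previous results

Curve graphs are hyperbolic [MM], with a universal constant [Ao, Bo, CRS, HPW]. Rasmussen [Ra] proved that $\mathcal N_1(S)$ is hyperbolic with a universal constant. By [AV], this includes infinite-type surfaces of finite genus. He also treated genus one, which needs a different edge relation and is not considered here. Bowden, Hensel and Webb [BHW] deduced hyperbolicity of the fine curve graph, and Kuno [Ku] proved a nonorientable analogue. These results concern single curves.

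For $S$ of finite type, Hamenstädt [Ha] proved that $\mathcal H_k(S)$ is hyperbolic when $k<g/2+1$, by induction on the number of punctures and on $k$. This range is optimal for both $\mathcal H_k$ and $\mathcal N_k$; see the example of Aougab and Schleimer in [Ha], and [RV, Corollary 1.3]. More generally, Vokes [Vo] proved hyperbolicity for a large class of multicurve graphs without disjoint witnesses; see also [Ko]. These arguments give constants depending on the surface. To my knowledge, for $k\ge2$ no bound independent of the surface was known, and neither was hyperbolicity in the infinite-type or fine setting.

### New results

**Theorem A.** *There is a universal constant $\delta$ with the following property. Let $S$ be a surface of finite genus $g\ge2$, of finite or infinite type, and let $1\le k<g/2+1$. Then $\mathcal N_k(S)$ and $\mathcal N_k^\dagger(S)$ are $\delta$-hyperbolic and have infinite diameter.*

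**Theorem B.** *There is a universal constant $C_0$ such that, for the same $S$ and $k$, the graphs $\mathcal H_k(S)$ and $\mathcal H_k^\dagger(S)$ are $C_0k$-hyperbolic. They are not $\delta$-hyperbolic for any $\delta<\lfloor (k-1)/2\rfloor$.*

Rasmussen's theorem in genus at least two is the case $k=1$. We deduce both theorems from a fine version of the following criterion, which needs no invariance under the mapping class group.

Let $\Sigma$ have finite type and $\chi(\Sigma)<0$. Let $\mathfrak X$ be a nonempty family of compact connected $\pi_1$-injective subsurfaces. Call a multicurve *essential* if its components are noncontractible, nonperipheral and pairwise nonisotopic. Let $\mathcal K(\mathfrak X)$ be the graph of isotopy classes of essential multicurves that cannot be isotoped off any member of $\mathfrak X$, with edges given by compatibility. This is a variant of Vokes's model graph.

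**Theorem C.** *For every $\varepsilon>0$ there is $\delta(\varepsilon)$ with the following property. Suppose that no two members of $\mathfrak X$ can be isotoped to be disjoint, and that*
$$\operatorname{rank}\pi_1X\ge\max\{4,\ \varepsilon\operatorname{rank}\pi_1\Sigma\}\qquad\text{for all }X\in\mathfrak X.$$
*Then $\mathcal K(\mathfrak X)$ is $\delta(\varepsilon)$-hyperbolic.*

As a further application, consider Mj's graphs interpolating between the pants graph and the curve graph [Mj, KKS]. The complexity of a surface of genus $g$ with $b$ punctures or boundary curves is $\xi=3g-3+b$. For $2\le\kappa<\xi(\Sigma)$, the vertices of $\mathcal M_\kappa(\Sigma)$ are the isotopy classes of pants decompositions. Two are adjacent if they differ in at most $\kappa$ curves.

**Corollary D.** *There is a universal $\delta$ such that every hyperbolic graph $\mathcal M_\kappa(\Sigma)$ is $\delta$-hyperbolic.*

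### Method

As in the unicorn and bicorn arguments of [HPW, PS, Ra], we guess geodesics using unions of pieces of two multicurves. Instead of extracting a curve from such a union, we keep the whole union at the moment when it first meets every witness. The use of witnesses goes back to [MS].

Put $n=\operatorname{rank}\pi_1\Sigma$. Suppose that an embedded graph meets every witness, but stops doing so after $O(n)$ edges are deleted. We show that it determines a point up to bounded error, because a number of edges proportional to $\varepsilon n$ can be changed in one step. An Euler characteristic count then reduces thinness of triangles to this statement.

## 2. Preliminaries

We freely use the standard quantitative facts about hyperbolic graphs: slim triangles, stability of quasigeodesics, and quasi-isometry invariance. We also use the following criterion of Masur–Schleimer and Bowditch.

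**Proposition 2.1** ([Bo, Proposition 3.1]). *Let $\Gamma$ be a connected graph and let $D\ge0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mathcal L(x,y)$ containing them, such that:*

1. *$\mathcal L(x,y)$ has diameter at most $D$ in $\Gamma$ whenever $d(x,y)\le1$;*
2. *$\mathcal L(x,y)$ lies in the $D$-neighbourhood of $\mathcal L(x,z)\cup\mathcal L(z,y)$ for all $x,y,z$.*

*Then there is $D'$, depending only on $D$, such that $\Gamma$ is $D'$-hyperbolic and $\mathcal L(x,y)$ is within Hausdorff distance $D'$ of every geodesic from $x$ to $y$.*

In Sections 2–4, everything is piecewise linear (PL). Fix $\Sigma$ of finite type with $\chi(\Sigma)<0$, and put $n=\operatorname{rank}\pi_1\Sigma$. Thus $-\chi(\Sigma)\le n-1$.

For a connected $X\subset\Sigma$, let $\pi(X)$ be the image of $\pi_1X$ in $\pi_1\Sigma$, defined up to conjugacy. Let $r(X)$ be its minimal number of generators, and put $s(X)=\max\{r(X)-1,0\}$.

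If $X$ is a compact connected subsurface with $\pi(X)\ne1$, let $\widehat X$ be its union with all its complementary discs. Then $\widehat X$ is $\pi_1$-injective and $\pi(\widehat X)=\pi(X)$. Hence $s(X)=-\chi(\widehat X)$, unless $\widehat X=\Sigma$ is closed, in which case $s(X)=1-\chi(\Sigma)$.

**Lemma 2.2.** *If $X_1,\dots,X_m$ are disjoint compact connected subsurfaces in the interior of a compact connected subsurface $X$, then $\sum s(X_i)\le s(X)$.*

*Proof.* Discard the $X_i$ with $s(X_i)=0$, and assume that some remain. None of these lies in a disc, so the $\widehat X_i$ are disjoint and lie in $\widehat X$. If some $\widehat X_i$ is closed, it is the only one and equality holds. Otherwise, no component of $\widehat X\setminus\bigcup\widehat X_i$ has positive Euler characteristic. Therefore $\sum-\chi(\widehat X_i)\le-\chi(\widehat X)\le s(X)$. ∎

A *network* is a finite union of closed edges of some PL triangulation of $\Sigma$. It may be empty or disconnected. Any finitely many networks are unions of edges of a common triangulation, and we always pass to one. *Deleting* an edge means taking the union of the remaining edges. The *faces* of a network are the components of its complement.

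Let $\rho(K)$ be the sum of $s$ over the components of a network $K$. By Lemma 2.2, applied to regular neighbourhoods, $\rho$ is monotone under inclusion and $0\le\rho\le n-1$. Moreover,

$$\text{adding one edge increases }\rho\text{ by at most }1. \tag{2.1}$$

Indeed, an edge with both ends on one component adds at most one generator to its group. An edge joining two components produces a group of rank at most the sum of their ranks. Any other edge leaves $\rho$ unchanged.

## 3. The general theorem

An *$\varepsilon$-witness system* is a nonempty family of compact connected subsurfaces of $\Sigma$, called *witnesses*, with the following properties.

- **(W1)** If $W$ is a witness and $W'$ is a compact connected subsurface such that $\pi(W')$ contains a conjugate of $\pi(W)$, then $W'$ is a witness.
- **(W2)** Any two witnesses intersect.
- **(W3)** Every witness satisfies $r(W)\ge\max\{4,\varepsilon n\}$.

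A network *blocks* if it meets every witness. For an open set $\Omega\subset\Sigma$, let $\mathcal G(\Omega)$ be the graph of blocking multicurves in $\Omega$, with edges given by compatibility. The vertices are actual multicurves, and inessential or parallel components are allowed.

**Theorem 3.1.** *There is $\delta=\delta(\varepsilon)$ such that the following hold for every $\varepsilon$-witness system.*

1. *Every nonempty graph $\mathcal G(\Omega)$ is connected and $\delta$-hyperbolic.*
2. *If $\Omega'\subset\Omega$, then a geodesic of $\mathcal G(\Omega')$ and a geodesic of $\mathcal G(\Omega)$ with the same endpoints are within Hausdorff distance $\delta$ in $\mathcal G(\Omega)$.*

Throughout this section, "bounded" means bounded in terms of $\varepsilon$ alone.

### 3.1. Deleting edges

Every face contains a compact connected subsurface with the same group. By (W1), a network therefore fails to block exactly when the group of some face contains a conjugate of the group of a witness.

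It follows that deleting any of the following does not affect whether a network blocks:

- **(a)** an edge with an endpoint of valence one;
- **(b)** an edge whose sides lie in distinct faces, one of which is an open disc;
- **(c)** a circle component whose sides lie in distinct faces, one of which is an open disc or annulus.

In each case, the new face has the same group as one of the old faces that it contains.

**Lemma 3.2.** *A blocking multicurve with no proper blocking submulticurve has at most $2n$ components.*

*Proof.* If there is just one face, its Euler characteristic is $\chi(\Sigma)<0$. Otherwise every face is adjacent to a different face, so by (c) none is a disc or an annulus. Thus every face $F$ has $\chi(F)<0$, and hence has at most $3|\chi(F)|$ ends. Each curve accounts for two ends, so there are at most $\frac32|\chi(\Sigma)|\le2n$ curves. ∎

The *defect* $\operatorname{def}(K)$ of a network is the least number of edges whose deletion leaves a nonblocking network. By (a), deleting an edge has the same effect on blocking as deleting any nonempty set of its subdivided pieces. So the defect is independent of the triangulation. It is monotone under inclusion. By (a) again, a multicurve with $m$ components has defect at most $m$, and a minimal blocking multicurve has defect one.

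### 3.2. Brackets

Let $r_0\ge4$ be the least value of $r$ on witnesses, and put $p=\lfloor(r_0-2)/2\rfloor$. Then

$$p\ge1,\qquad p\ge r_0/5\ge\varepsilon n/5,\qquad 2p<s(W)\ \text{ for every witness }W. \tag{3.1}$$

A *bracket* is a pair of networks $L\subset M$ such that $L$ does not block, $M$ blocks, and $\rho(M)-\rho(L)\le2p$. It *lies in* a set if $M$ does. Every blocking network contains a bracket: add its edges one at a time and use (2.1).

A bracket $(L',M')$ is *nested* in $(L,M)$ if $L\subset L'\subset M'\subset M$. Let $\mathcal B(\Omega)$ be the graph of brackets lying in $\Omega$, with edges given by nesting.

Given such a bracket, choose regular neighbourhoods $N_L$ of $L$ and $N_M\subset\Omega$ of $M$, with $N_L\subset\operatorname{int}N_M$. We call $\partial N_L\cup\partial N_M$ an *associated multicurve*.

**Lemma 3.3.** *Associated multicurves block. If two brackets are at distance $\ell$ in $\mathcal B(\Omega)$, then any multicurves associated to them are at distance at most $5\ell+4$ in $\mathcal G(\Omega)$.*

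*Proof.* Suppose that a witness $W$ misses $\partial N_L\cup\partial N_M$. Since $W$ is connected and meets $M$, it lies in $N_L$ or in $N_M\setminus N_L$.

Some witness misses $L$. It can be isotoped off $N_L$, and remains a witness by (W1). So $W\subset N_L$ contradicts (W2). If $W\subset N_M\setminus N_L$, then Lemma 2.2 gives $\rho(L)+s(W)\le\rho(M)$, contradicting (3.1). This proves the first assertion.

Let $(N_L,N_M)$ and $(N_L',N_M')$ be two choices for one bracket. Take a third choice $(N_L'',N_M'')$, with each neighbourhood in the interior of both corresponding earlier ones. Consecutive pairs in
$$(N_L,N_M),\ (N_L'',N_M),\ (N_L'',N_M''),\ (N_L'',N_M'),\ (N_L',N_M')$$
give compatible multicurves. So the multicurves associated to one bracket form a set of diameter at most $4$. For two nested brackets, choosing four strictly nested neighbourhoods gives disjoint associated multicurves. The estimate follows. ∎

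### 3.3. Networks of small defect

Let $X_0\subset\dots\subset X_I$ and $Y_0\subset\dots\subset Y_J$ be networks in $\Omega$, where each step adds at most one edge of a common triangulation. Label the lattice point $(i,j)$ of $[0,I]\times[0,J]$ by $K_{ij}=X_i\cup Y_j$. We call this a *grid*.

A *crossing* is a unit lattice edge with exactly one blocking endpoint. By (2.1), its two labels form a bracket.

**Lemma 3.4.**

1. *The crossings can be listed so that consecutive brackets are at distance at most $2$ in $\mathcal B(\Omega)$.*
2. *If $J\le23n$, the brackets of all crossings form a set of bounded diameter in $\mathcal B(\Omega)$.*

*Proof.* If $I=0$ or $J=0$, there is at most one crossing. Otherwise, the nonblocking lattice points form a downward closed set. Following its boundary staircase lists the crossings so that consecutive ones are sides of a common unit square. The lowest and highest corners of that square form a bracket, since their values of $\rho$ differ by at most $2\le 2p$. Both crossings are nested in it. This proves (1).

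For (2), divide the rectangle into at most $23n/p+1$ strips $[0,I]\times[j,j']$ with $j'-j\le p$. Cut each strip at the indices where the function $i\mapsto\rho(K_{ij})$ first reaches each positive multiple of $p$. This gives at most $n/p+1$ closed rectangular cells per strip. By (2.1), each cell $[i,i']\times[j,j']$ satisfies
$$\rho(K_{i'j'})-\rho(K_{ij})\le (j'-j)+\rho(K_{i'j})-\rho(K_{ij})\le2p.$$
So if a cell contains a crossing, then $(K_{ij},K_{i'j'})$ is a bracket in which that crossing is nested.

Consecutive crossings lie in a common cell. Hence the incidence graph between crossings and the cells containing them is connected. A shortest path in it uses each cell at most once. Any two crossings are therefore at distance at most
$$2(23n/p+1)(n/p+1)$$
in $\mathcal B(\Omega)$. This is bounded, since $n/p\le5/\varepsilon$. ∎

**Lemma 3.5.** *If $K\subset\Omega$ is a network with $\operatorname{def}(K)\le23n$, then the brackets lying in $K$ form a set of bounded diameter in $\mathcal B(\Omega)$.*

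*Proof.* Take two such brackets, and subdivide so that their networks are unions of edges of $K$. Partition the edges of $K$ into sets $F$ and $E$, where the union of $F$ does not block and $|E|\le23n$.

Every ordering of the edges determines a bracket: the last nonblocking initial segment and the first blocking one. Every bracket $(L,M)$ made of these edges has one of this form nested in it, obtained by listing first the edges of $L$ and then the other edges of $M$. So it suffices to compare the brackets of two orderings.

Given an ordering, form a new one by listing $F$ first and then $E$, each in its induced order. Consider the grid whose $X_i$ are the initial segments of $F$ and whose $Y_j$ are the initial segments of $E$. Both orderings describe monotone lattice paths in it. Their brackets are therefore crossings, and are boundedly close by Lemma 3.4(2).

It remains to compare two orderings that list $F$ first. Let $X_i$ be the union of $F$ with the first $i$ edges of $E$ in the first ordering. Let $Y_j$ consist of the first $j$ edges of $E$ in the second ordering. Since $F$ does not block, both brackets are crossings of this grid. Apply Lemma 3.4(2) again. ∎

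### 3.4. Triangles

**Lemma 3.6.** *Let $A,B,C$ be networks, where $B$ is a disjoint union of at most $2n$ circles and at most one arc. Suppose that $A\cup B$ and $B\cup C$ block, and that $\operatorname{def}(A\cup C)\le1$. Then there are blocking networks $K_1\subset A\cup B$ and $K_2\subset B\cup C$ with*
$$\operatorname{def}(K_1\cup K_2)\le23n.$$

*Proof.* Fix a common triangulation. Choose $K_1$ minimal among its blocking networks with $B\subset K_1\subset A\cup B$. Choose $K_2$ similarly, with $B\subset K_2\subset B\cup C$.

A *leg* of $K_i$ is a pair $(e,v)$, where $e$ is an edge of $K_i$ not in $B$, and $v$ is an endpoint of $e$ lying in $B$. We claim that $K_1$ has at most $10n$ legs.

First, $K_1$ has at most $4n$ disc faces. This is clear if there is only one face. Otherwise, the edges with exactly one side in a given disc face form a nonzero mod $2$ cycle. By minimality and (b), this cycle lies in $B$, so it contains a circle of $B$. A fixed edge of each circle borders at most two faces, which gives the bound.

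All other faces have nonpositive Euler characteristic. Hence $\chi(\Sigma)\le\chi(K_1)+4n$, and so
$$\chi(B)-\chi(K_1)\le1-\chi(\Sigma)+4n\le5n.$$

Let $e_0$ and $v_0$ count the edges and vertices of $K_1$ not in $B$, and let $\ell$ count the legs. By minimality and (a), every vertex outside $B$ has valence at least two. Thus $2e_0\ge\ell+2v_0$, and
$$\ell\le2(e_0-v_0)=2\bigl(\chi(B)-\chi(K_1)\bigr)\le10n.$$
This proves the claim. The same bound holds for $K_2$.

Delete from $K_1\cup K_2$ the at most $20n$ edges occurring in legs. What remains is the disjoint union of $B$ and a network $Z\subset A\cup C$. Delete at most one edge from $Z$ so that it does not block. Finally, delete one edge from each circle of $B$. The remainder of $B$ consists of arcs disjoint from $Z$, which do not affect blocking by (a). We have obtained a nonblocking network by deleting at most $22n+1\le23n$ edges. ∎

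### 3.5. Proof of Theorem 3.1

For every blocking multicurve $a$, fix a minimal blocking submulticurve $a^*$. Order its components, and give each a base point and an orientation. These choices are made independently of $\Omega$.

An *initial segment* of $a^*$ is the part traced out up to some time when its components are traversed in order. We include the empty set and exclude isolated points. By Lemma 3.2, an initial segment is a disjoint union of at most $2n$ circles and at most one arc.

For vertices $a,b$ of $\mathcal G(\Omega)$, let $\mathcal P(a,b)$ be the set of brackets lying in some network $A\cup B$, where $A$ and $B$ are initial segments of $a^*$ and $b^*$ and $\operatorname{def}(A\cup B)\le1$. We check four properties.

*Endpoints.* Let $L$ be $a^*$ with one component removed. Then $(L,a^*)$ is a bracket, since $\rho$ vanishes on multicurves. It belongs to $\mathcal P(a,b)$, since $\operatorname{def}(a^*)=1$. It has an associated multicurve disjoint from $a$. The same holds for $b$.

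*Coarse connectedness.* Take two brackets of $\mathcal P(a,b)$, lying in networks $A\cup B$ and $A'\cup B'$ as in the definition. Subdivide so that all four segments are unions of edges, and form the grid of initial segments of $a^*$ and $b^*$. The bracket of every crossing belongs to $\mathcal P(a,b)$.

Since $A\cup B$ blocks and the empty network does not, some crossing has its bracket in $A\cup B$. The same holds for $A'\cup B'$. Lemmas 3.5 and 3.4(1) now join the two given brackets by a sequence in $\mathcal P(a,b)$ with bounded steps in $\mathcal B(\Omega)$.

*Adjacent vertices.* If $a$ and $b$ are compatible, then $a^*\cup b^*$ is a multicurve with at most $4n$ components. Its defect is at most $4n$, so $\mathcal P(a,b)$ has bounded diameter by Lemma 3.5.

*Thin triangles.* Let $c$ be a third vertex. Let $\beta\in\mathcal P(a,b)$ lie in $A\cup B$, where $\operatorname{def}(A\cup B)\le1$. In a common triangulation, traverse $c^*$ one edge at a time. Let $C$ be the first initial segment for which $A\cup C$ or $B\cup C$ blocks. It exists because $c^*$ blocks.

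Both $A\cup C$ and $B\cup C$ have defect at most one. If $C$ is empty, this follows from monotonicity of the defect. Otherwise it follows by deleting the last edge of $C$.

Exchanging $a$ and $b$ if necessary, assume that $B\cup C$ blocks. Take $K_1,K_2$ from Lemma 3.6, and choose a bracket $\beta_i$ in each $K_i$. Lemma 3.5 applied to $A\cup B$ bounds the distance from $\beta$ to $\beta_1$. Applied to $K_1\cup K_2$, it bounds the distance from $\beta_1$ to $\beta_2$. Since $\beta_2\in\mathcal P(c,b)$, we conclude that $\mathcal P(a,b)$ lies in a bounded neighbourhood of $\mathcal P(a,c)\cup\mathcal P(c,b)$.

Now consider all multicurves in $\Omega$ associated to brackets of $\mathcal P(a,b)$. Let $\mathcal L_\Omega(a,b)$ be the subgraph of $\mathcal G(\Omega)$ spanned by their $R$-neighbourhood. By Lemma 3.3 and the first two properties, we can choose $R=R(\varepsilon)$ so that this subgraph is connected and contains $a$ and $b$. In particular, $\mathcal G(\Omega)$ is connected. By Lemma 3.3, the last two properties give the hypotheses of Proposition 2.1. This proves (1).

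For (2), note that $\mathcal P(a,b)$ does not depend on $\Omega$. By Lemma 3.3, the subgraphs $\mathcal L_{\Omega'}(a,b)$ and $\mathcal L_\Omega(a,b)$ are at bounded Hausdorff distance in $\mathcal G(\Omega)$. By Proposition 2.1, each is boundedly close to the geodesics from $a$ to $b$ in its own graph. Since $\mathcal G(\Omega')\to\mathcal G(\Omega)$ is $1$-Lipschitz, (2) follows. ∎

## 4. Nonseparating multicurves

Let $S$, $g$ and $k$ be as in Theorem A, and put $h=g-k$. The hypotheses give
$$g\le2h+1,\qquad 1\le h<g.$$
By the classification of surfaces [Ri], $S$ is an open subset of a closed surface $\Sigma$ of genus $g$.

Take as witnesses the compact connected subsurfaces of $\Sigma$ of genus greater than $h$. The genus of a subsurface is half the rank of the intersection form on the image of its first homology in $H_1(\Sigma;\mathbb Q)$. This gives (W1). Property (W2) holds because $2(h+1)>g$. Finally,
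$$r(W)\ge2(h+1)\ge\max\{4,g\},$$
so (W3) holds with $\varepsilon=1/2$. All constants supplied by Theorem 3.1 are therefore universal.

A multicurve blocks exactly when all its faces have genus at most $h$. In particular, every nonseparating $k$-multicurve of $S$ blocks.

Let $\mathcal N$ and $\mathcal H$ be the subgraphs of $\mathcal N_k^\dagger(S)$ and $\mathcal H_k^\dagger(S)$ spanned by PL multicurves. Write $d_{\mathcal N}$ and $d_{\mathcal H}$ for their path metrics. In this section we prove the upper bounds for these two graphs.

### 4.1. Comparison with blocking multicurves

**Lemma 4.1.** *If $x,y$ are compatible vertices, then $d_{\mathcal H}(x,y)=|x\setminus y|$. In particular, $d_{\mathcal H}\le k\,d_{\mathcal N}$.*

*Proof.* An edge changes only one component, which gives the lower bound.

A submulticurve of $x\cup y$ is nonseparating exactly when deleting the corresponding edges leaves the dual graph of $x\cup y$ connected. These sets are the independent sets of the cographic matroid. By the exchange property, any component of $x\setminus y$ can be replaced by some component of $y\setminus x$, keeping the multicurve nonseparating. Repeating this gives the upper bound. ∎

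A *cut system* of a surface $T$ of finite genus $\gamma$ is a nonseparating multicurve with $\gamma$ components. We use the following standard construction.

Let $\mu$ be a multicurve in $T$, with complementary components $U_i$ of genus $\gamma_i$. Let $\mu_0\subset\mu$ correspond to the edges outside a spanning tree of the dual graph. Then $|\mu_0|=\gamma-\sum\gamma_i$. For any cut systems $z_i$ of the $U_i$, the multicurve

$$\mu_0\cup\bigcup_i z_i \tag{4.1}$$

is a cut system of $T$. Replacing $\mu_0$ by a close parallel copy makes it disjoint from $\mu$. In particular, every multicurve is disjoint from some cut system.

Let $\sigma$ be a possibly empty nonseparating multicurve of $S$ with at most $k$ components. For a blocking multicurve $\mu\subset S\setminus\sigma$, put
$$\Lambda_\sigma(\mu)=\{x\in\mathcal N:\ \sigma\subset x,\ \ x\text{ is disjoint from }\mu\}.$$

**Lemma 4.2.** *The set $\Lambda_\sigma(\mu)$ is nonempty. Any two of its elements are joined in $\mathcal N$ by a path of length at most $4$, all of whose vertices contain $\sigma$.*

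*Proof.* Put $j=|\sigma|$ and $T=S\setminus\sigma$, a surface of genus $g-j$. Take a cut system of $T$ disjoint from $\mu$. Adding $k-j$ of its components to $\sigma$ gives an element of $\Lambda_\sigma(\mu)$.

Let $x,y\in\Lambda_\sigma(\mu)$. The components $U_i$ of $T\setminus\mu$ each have genus at most $h$, and their total genus is at most $2h+1$. They can be divided into three possibly empty groups, each of total genus at most $h$. To do so, take a longest initial run of total genus at most $h$, then the next component alone, then the rest. If the second group is nonempty, the first two have total genus at least $h+1$, leaving at most $h$.

In each $U_i$, choose a cut system $x_i$ disjoint from $x$ and a cut system $y_i$ disjoint from $y$. For $t=0,1,2,3$, form a cut system $Z_t$ of $T$ as in (4.1), using $y_i$ in the first $t$ groups and $x_i$ in the others, always with the same $\mu_0$. Then $Z_0$ is disjoint from $x$, and $Z_3$ is disjoint from $y$.

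The systems $Z_{t-1}$ and $Z_t$ share at least $g-j-h=k-j$ components. Let $w_t$ consist of $\sigma$ and $k-j$ of these shared components. Then $x,w_1,w_2,w_3,y$ is the required path. ∎

Suppose that $\mu$ and $\nu$ are at distance $\ell$ in $\mathcal G(S\setminus\sigma)$, and let $x\in\Lambda_\sigma(\mu)$ and $y\in\Lambda_\sigma(\nu)$. Along a geodesic $(\mu_i)$ from $\mu$ to $\nu$, choose an element of each $\Lambda_\sigma(\mu_{i-1}\cup\mu_i)$. Lemmas 4.2 and 4.1 give

$$d_{\mathcal N}(x,y)\le4(\ell+1),\qquad d_{\mathcal H}(x,y)\le4(\ell+1)(k-|\sigma|). \tag{4.2}$$

**Proposition 4.3.** *The inclusion $\mathcal N\to\mathcal G(S)$ is a quasi-isometry with universal constants. Hence $\mathcal N$ is hyperbolic with a universal constant.*

*Proof.* The inclusion is $1$-Lipschitz. Every vertex $\mu$ of $\mathcal G(S)$ is adjacent to the elements of the nonempty set $\Lambda_\emptyset(\mu)$. So the image is $1$-dense, and (4.2) gives
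$$d_{\mathcal N}(x,y)\le4\,d_{\mathcal G(S)}(x,y)+6.$$
Now apply Theorem 3.1(1). ∎

### 4.2. The linear bound

**Lemma 4.4.** *There is a universal $C_1$ with the following property. If $d_{\mathcal H}(x,y)\le k$, then every vertex $z$ of an $\mathcal N$-geodesic from $x$ to $y$ satisfies $d_{\mathcal H}(x,z)\le C_1k$.*

*Proof.* Choose an $\mathcal H$-path $x=x_0,\dots,x_m=y$, allowing repeated vertices, where $m<2k$ is a power of two.

For each curve occurring in this path, choose one disjoint parallel copy in a thin annular neighbourhood. Arrange that disjoint curves have disjoint neighbourhoods. Let $\mu_i$ be the resulting copy of $x_i$. Then $\mu_i$ blocks and is disjoint from $x_i$, and consecutive $\mu_i$ are compatible.

Consider the intervals $I=[u,v]$ obtained from $[0,m]$ by repeated halving, down to length one. Write $|I|=v-u$. Let $\sigma_I$ consist of the components common to $x_u,\dots,x_v$, so that
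$$k-|\sigma_I|\le|I|.$$
Choose a geodesic $\gamma_I$ from $\mu_u$ to $\mu_v$ in $\mathcal G(S\setminus\sigma_I)$, and put
$$Y_I=\bigcup_{\nu\in\gamma_I}\Lambda_{\sigma_I}(\nu).$$

If $|I|=1$, then $\gamma_I$ has length at most one. By (4.2), $Y_I$ lies within $\mathcal H$-distance $8$ of $x_u$.

Otherwise, let $I'$ and $I''$ be the halves of $I$. Both $\sigma_{I'}$ and $\sigma_{I''}$ contain $\sigma_I$. By slimness of triangles and Theorem 3.1(2), $\gamma_I$ lies in a universally bounded neighbourhood of $\gamma_{I'}\cup\gamma_{I''}$ in $\mathcal G(S\setminus\sigma_I)$. Also, $\Lambda_{\sigma_{I'}}(\nu)\subset\Lambda_{\sigma_I}(\nu)$ for $\nu\in\gamma_{I'}$, and likewise for $I''$. By (4.2), $Y_I$ lies within $\mathcal H$-distance $C_2|I|$ of $Y_{I'}\cup Y_{I''}$, for a universal $C_2$.

Summing over the scales, every element of $Y_{[0,m]}$ is within $\mathcal H$-distance
$$C_2(m+m/2+\cdots)+8+m\le(4C_2+10)k$$
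of $x$.

Finally, by Proposition 4.3 and stability of quasigeodesics, $z$ is universally close in $\mathcal G(S)$ to a vertex of $\gamma_{[0,m]}$. By Proposition 4.3 again, it is universally close in $\mathcal N$ to an element of $Y_{[0,m]}$. The inequality $d_{\mathcal H}\le k\,d_{\mathcal N}$ completes the proof. ∎

**Proposition 4.5.** *The graph $\mathcal H$ is $C_3k$-hyperbolic for a universal $C_3$.*

*Proof.* Let $\mathcal R$ have the same vertices as $\mathcal H$, with two adjacent when $d_{\mathcal H}\le k$. By Lemma 4.1, $\mathcal N$ is a subgraph of $\mathcal R$.

Apply Proposition 2.1 to $\mathcal R$, taking $\mathcal L(x,y)$ to be an $\mathcal N$-geodesic. Lemma 4.4 gives the first hypothesis and Proposition 4.3 gives the second. So $\mathcal R$ is $\delta'$-hyperbolic for a universal $\delta'$.

Since $d_{\mathcal R}=\lceil d_{\mathcal H}/k\rceil$, we have $d_{\mathcal H}\le k\,d_{\mathcal R}\le d_{\mathcal H}+k$. Hence $\mathcal H$ is $(\delta'+1)k$-hyperbolic. ∎

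## 5. Proofs of the main results

### Theorems A and B

*The fine graphs.* Given finitely many simple closed curves, replace each non-PL curve by a disjoint PL parallel copy. Take the copies so close that disjoint curves remain disjoint. Applied to all curves occurring in a path, this produces a path of no greater length and fixes PL vertices.

Thus $\mathcal N$ and $\mathcal H$ are isometrically embedded in $\mathcal N_k^\dagger(S)$ and $\mathcal H_k^\dagger(S)$. The same replacement shows that they are $1$-dense and $k$-dense, respectively. Passing from an $R$-dense subset to the whole space increases the four-point constant by at most $4R$. Propositions 4.3 and 4.5 therefore give the upper bounds for the fine graphs.

*The isotopy graphs.* Taking isotopy classes gives surjective $1$-Lipschitz maps $\mathcal N\to\mathcal N_k(S)$ and $\mathcal H\to\mathcal H_k(S)$.

In either target, take four vertices and a geodesic between each pair. Only finitely many isotopy classes of curves occur. Choose one PL representative of each, so that distinct classes with intersection number zero have disjoint representatives. For instance, approximate their geodesic representatives in a complete hyperbolic metric on $S$.

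This lifts all six geodesics simultaneously. Since the projection is $1$-Lipschitz, the four lifted vertices have the same mutual distances as the original ones. So the four-point inequality passes to the target.

*Infinite diameter.* Send each vertex to one of its components, regarded as a vertex of the curve graph of the closed surface $\Sigma$. This map is $1$-Lipschitz.

The surface $S$ contains the complement of finitely many disjoint discs in $\Sigma$. So every nonseparating curve of $\Sigma$ is isotopic to a component of some vertex. Hence the image is $2$-dense in the curve graph, which has infinite diameter [MM].

*The lower bound.* Put $\ell=\lfloor(k-1)/2\rfloor$. Since $k+2\ell\le2k-1\le g$, a cut system of $S$ contains disjoint submulticurves $P,P',Q,Q'$ with $\ell$ components each, and a further submulticurve $R$ with $k-2\ell$ components. Consider, in cyclic order, the vertices
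$$R\cup P\cup Q,\qquad R\cup P'\cup Q,\qquad R\cup P'\cup Q',\qquad R\cup P\cup Q'.$$
An edge changes exactly one component, and every submulticurve of a cut system is nonseparating. So in both $\mathcal H_k(S)$ and $\mathcal H_k^\dagger(S)$, consecutive vertices in this list are at distance $\ell$, and opposite ones are at distance $2\ell$. The four-point inequality gives $4\ell\le2\ell+2\delta$, so $\delta\ge\ell$. ∎

### Theorem C

Call a compact connected subsurface $W$ a witness if $\pi(W)$ contains a conjugate of $\pi_1X$ for some $X\in\mathfrak X$. By the standard correspondence between $\pi_1$-injective subsurfaces and their subgroups, this means that $X$ can be isotoped into $\widehat W$.

Property (W1) is immediate. If two witnesses $W,W'$ were disjoint, then so would be $\widehat W,\widehat W'$, contrary to the hypothesis. This gives (W2). Lemma 2.2 gives (W3). So $\mathcal G(\Sigma)$ is $\delta(\varepsilon)$-hyperbolic by Theorem 3.1.

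An essential multicurve blocks exactly when it represents a vertex of $\mathcal K(\mathfrak X)$. From any blocking multicurve, delete the contractible components, then the peripheral ones, then the repeated parallel copies, taking innermost curves first. By (c), the result still blocks. This defines a surjective $1$-Lipschitz map $\mathcal G(\Sigma)\to\mathcal K(\mathfrak X)$. Lifting six geodesics simultaneously, as above, transfers the four-point inequality. ∎

### Corollary D

Let $\mathfrak X$ consist of the compact connected $\pi_1$-injective subsurfaces of complexity greater than $\kappa$. If two of them are disjoint, then $\mathcal M_\kappa(\Sigma)$ contains a quasi-isometrically embedded plane [Mj, KKS], and so is not hyperbolic. Assume that no two are disjoint.

Then $\xi(\Sigma)\le2\kappa+4$. Otherwise, adding one handle or puncture at a time, we could find a separating curve with one side of complexity between $\kappa+1$ and $\kappa+3$. The other side would have complexity at least $\xi(\Sigma)-\kappa-4\ge\kappa+1$.

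It follows that $n\le\xi(\Sigma)+2\le2\kappa+6$. A member of $\mathfrak X$ of genus $g'$ with $b'$ boundary curves has fundamental group of rank at least
$$2g'+b'-1\ge\tfrac23(\kappa+4)-1\ge n/4.$$
Its complexity is at least $3$, so this rank is also at least $4$. Thus Theorem C applies with $\varepsilon=1/4$.

The vertices of $\mathcal K(\mathfrak X)$ are the essential multicurves whose complementary components all have complexity at most $\kappa$. Pants decompositions form a $1$-dense subset. If two pants decompositions are adjacent in $\mathcal M_\kappa$, their common curves form a vertex of $\mathcal K(\mathfrak X)$. So $d_{\mathcal K}\le2d_{\mathcal M_\kappa}$.

Conversely, group the complementary components of a vertex $\mu$ greedily into groups of total complexity at most $\kappa$. Two consecutive groups have total complexity at least $\kappa+1$, and $3(\kappa+1)>\xi(\Sigma)$. So there are at most five groups. Changing one group at a time joins any two pants decompositions containing $\mu$ in at most five steps.

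Along a geodesic of $\mathcal K(\mathfrak X)$, choose a pants decomposition containing each pair of consecutive vertices. This gives $d_{\mathcal M_\kappa}\le5(d_{\mathcal K}+1)$. The two graphs are therefore quasi-isometric with universal constants, and the corollary follows. ∎
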